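\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\un}{\underline}
\newcommand{\sJ}{\mathsf J}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

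\begin{document}

\title[A time-independent criterion for asymptotic completeness]{A time-independent criterion for asymptotic completeness in local relativistic QFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{local quantum field theory, asymptotic completeness, Araki-Haag detectors, propagation estimates}

\begin{abstract}
We prove that a Poincar\'e covariant Haag-Kastler theory with a mass gap is asymptotically complete if it satisfies an inequality at time zero: in each bounded energy range, finitely many energy-lowering detectors must respond uniformly to all states orthogonal to the vacuum. The result holds in every dimension and for any number of particles, including particles with embedded mass hyperboloids. Under the same condition all Araki-Haag detectors converge weakly on all states of bounded energy, and we determine when they converge strongly. The main tool is a propagation estimate which remains valid through collisions. It rests on the conservation of the boost generator of an isolated group of particles.
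\end{abstract}
\maketitle

\section{Introduction}

It is an old question when a local relativistic quantum field theory (QFT) has a complete particle interpretation. Asymptotic completeness (AC) is known for two-dimensional models with factorizing $S$-matrices \cite{Le08} and, for two and three particles, in weakly coupled $P(\phi)_2$ models \cite{SZ76,CD82}. Dybalski and G\'erard \cite{DG13} identify three obstacles to a general theorem:

(1) The vacuum sector can contain neutral configurations of charged particles.

(2) It can contain states with no particle content, as for some generalized free fields.

(3) The proofs of $n$-body AC in quantum mechanics \cite{SS87,Gr90,Ya93} rely on quadratic dispersion relations.

The first two obstacles produce counterexamples, so some hypothesis has to exclude them. The search for such a hypothesis goes back to Haag and Swieca \cite{HS65}; see \cite[Sect.~7]{BD} for a survey.

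The closest earlier results concern Araki-Haag detectors \cite{AH67}. Extending \cite{DG12}, the main theorem of \cite{DG13} gives the convergence of products of $n\geq2$ detectors on small spectral subspaces. The detectors must jointly take the state to the vacuum, and their symbols must be supported where the particles are separated and outgoing. The ranges of the limits span the multiparticle scattering states, so AC holds if and only if these ranges are large enough. Kruse \cite{Kr24} treated a single detector on absolutely continuous states which lie, essentially, below the three-particle threshold, and deduced a criterion for two-particle AC. Both criteria are conditions on limits $t\to\infty$, and neither analysis follows three or more particles through their collisions.

Our criterion is an inequality at a fixed time. We require, for each $E$, finitely many almost local operators $B_j$ which strictly lower the energy and satisfy
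\begin{equation}\label{det}
\|\Psi\|^2\leq\sum_j\int_{\R^d}\|B_j(\bx)\Psi\|^2d\bx,\qquad\Psi\in1_{(0,E]}(H)\cH .
\end{equation}
We show that a Poincar\'e covariant theory with a mass gap which satisfies \eqref{det} is asymptotically complete (Thm.~\ref{main}). Thus obstacle (3) can be overcome. No isolated mass hyperboloid is assumed, and the existence of particles is part of the conclusion. Embedded hyperboloids, which were left aside in \cite{DG13}, are covered. As a consequence, the convergence of detectors no longer requires any restriction on the energy, on the number of detectors or on the supports of their symbols (Thm.~\ref{detectors}).

The scope of these results is limited as follows. The theorems of \cite{DG13,Kr24} need neither boosts nor \eqref{det}, so they are not special cases of ours, and the weak convergence of detectors without \eqref{det} remains open. Condition \eqref{det} is not necessary for AC, since it fails for infinitely many free fields of the same mass. We verify it for the free field in Appendix~\ref{app}, but we have not verified it in an interacting model.

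Let us outline the proof. By \eqref{det}, a state of bounded energy is at every time a superposition, with bounded $L^2$ coefficients, of vectors $A_1(\bx_1)\cdots A_n(\bx_n)\Om$ with $n$ bounded. This is a quantitative form of the picture of localization centres in \cite{HS65,En75}. We attach to the $i$-th centre its position $\bx_i$ and the energy-momentum transfer $k_i$ of $A_i$, and consider the function
\[
\alpha\mapsto\sum_ik_i^0\,(x^1_i/t-\alpha)_+-\mathrm{const}\cdot(\alpha-\alpha_0)^2 .
\]
It has a convex kink at each centre, so its maximum is attained in a gap between centres. The matter on one side of a gap has conserved energy, momentum and boost generator, whatever collisions occur within it. A smoothed maximum therefore gives a monotone propagation observable. With its help we prove that a state which spreads ballistically splits into two independent states of lower energy. A virial argument shows that a state which does not spread is a single-particle state. Induction on the energy then gives AC.

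Several ingredients are adapted from quantum mechanics. They are the convex functions of Graf and Yafaev \cite{Gr90,Ya93}, the wave operators of Deift and Simon \cite{DS77}, Ruelle's characterization of bound states \cite{Ru69} and the positive commutator behind the Mourre estimate \cite{Mo81}. The doubled Hilbert space and the induction on the energy follow Derezi\'nski and G\'erard \cite{DeG99}. Dybalski \cite{Dy14} suggested that boosts might give access to the collision planes.

Section~\ref{frame} states the results and Section~\ref{prelim} collects preliminaries. In Section~\ref{calc} we construct the propagation observables, and in Section~\ref{prop} we prove the propagation estimate. Scattering states are constructed in Section~\ref{scat}. Sections~\ref{proof1} and~\ref{proof2} complete the proofs.

\section{Framework and results}\label{frame}

\subsection{Nets of local observables}
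Let $\mathcal O\mapsto\mathfrak A(\mathcal O)\subset B(\cH)$ be an isotonous, local net of von Neumann algebras on $\R^{1+d}$, $d\geq1$, with quasilocal algebra $\mathfrak A$. We assume that it is covariant under a strongly continuous unitary representation $U$ of the proper orthochronous Poincar\'e group, with an invariant cyclic unit vector $\Om$. For $x=(x^0,\bx)$ we write $U(x)=\e^{\ii(x^0H-\bx\cdot P)}$, $A(x)=U(x)AU(x)^*$ and $A(\bx)=A(0,\bx)$. We set $\omega_\mu(p)=(p^2+\mu^2)^{1/2}$ and assume that for some $m>0$ the joint spectrum of $(H,P)$ satisfies
\[
\mathrm{Sp}\,U\subset\{0\}\cup\{k^0\geq\omega_m(\bk)\},\qquad1_{\{0\}}(H)=|\Om\rangle\langle\Om| .
\]
With $M=(H^2-P^2)^{1/2}$ we put
\[
\cH'=\Om^\perp,\qquad\cH_\mu=1_{\{\mu\}}(M)\cH,\qquad\cH_{\rm p}=\bigoplus_{\mu\geq m}\cH_\mu .
\]
Thus $\cH_{\rm p}$ is the space of all single-particle states.

\subsection{Relevant classes of observables}
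An operator $A\in\mathfrak A$ is \emph{almost local} if its distance to the algebra of the double cone of radius $r$ about $0$ is $O(r^{-\infty})$. Its \emph{transfer} $\supp\widehat A$ is the support of $k\mapsto\int\e^{-\ii k\cdot x}A(x)dx$, where $k\cdot x=k^0x^0-\bk\cdot\bx$.

\begin{definition}
An operator $A\in\mathfrak A$ is a \emph{letter} if its transfer is a compact subset of $\{k^0>0\}$, it is norm-smooth under the Poincar\'e group, and it is almost local together with all its derivatives. A \emph{word} is a finite sequence $w=(A_1,\dots,A_n)$ of letters.
\end{definition}

One obtains letters by smearing local operators over the Poincar\'e group, so the vectors $A\Om$ are dense in $\cH'$. Letters satisfy $A^*\Om=0$. They are stable under sums, products, translations and derivatives. If $\varphi$ is smooth on $\{k^0>0\}$, smearing $A$ over spacetime gives a letter $A_\varphi$ with $A_\varphi\Om=\varphi(H,P)A\Om$ and no larger transfer.

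\begin{definition}
Condition $(\Det_E)$ holds if \eqref{det} is satisfied by finitely many operators $B_j$ whose adjoints are letters. Condition $(\Det)$ holds if $(\Det_E)$ holds for all $E>0$.
\end{definition}

\subsection{The wave operator}
Let $\Gamma(\cH')$ be the symmetric Fock space over $\cH'$, with vacuum $\hat\Om$, translations $\hat U$ and generators $\hat H,\hat P$. For a word $w$ and a function $g$ of $X=(\bx_1,\dots,\bx_n)$ we set
\begin{align*}
J_wg&=\int g(X)A_1(\bx_1)\cdots A_n(\bx_n)\Om\,dX,\\
\hat J_wg&=\int g(X)a^*(A_1(\bx_1)\Om)\cdots a^*(A_n(\bx_n)\Om)\hat\Om\,dX .
\end{align*}
Both maps are bounded on $L^2(\R^{nd})$ by Lemma~\ref{symbols} below. Let $1_r$ be the indicator function of $\{|\bx_i-\bx_j|\geq r\text{ for all }i\neq j\}$. A bounded family $g_t\in L^2(\R^{nd})$ is called \emph{separating} if $(1-1_r)g_t\to0$ as $t\to\infty$, for every $r$.

\begin{definition}\label{defW}
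For $\Psi\in\cH$ and $\hat\Psi\in\Gamma(\cH_{\rm p})$ we write $\Psi=W^+\hat\Psi$ if for each $\eps>0$ there are finitely many words $w$ and separating families $g_{w,t}$ with
\[
\limsup_{t\to\infty}\Big(\Big\|\e^{-\ii tH}\Psi-\sum_wJ_wg_{w,t}\Big\|+\Big\|\e^{-\ii t\hat H}\hat\Psi-\sum_w\hat J_wg_{w,t}\Big\|\Big)\leq\eps .
\]
\end{definition}

This relation is linear, closed and translation invariant, and it preserves norms by Lemma~\ref{fock} below. Hence $W^+$ is an isometry, defined on a closed subspace of $\Gamma(\cH_{\rm p})$, which intertwines $\hat U$ and $U$. The empty word gives $W^+\hat\Om=\Om$. If the mass $m$ is isolated, taking products of Klein-Gordon wave packets for $g_{w,t}$ shows that $W^+$ extends the Haag-Ruelle wave operator on $\Gamma(\cH_m)$ \cite{Ha58,Ru62}.

\subsection{Results}

\begin{theorem}\label{main}
Assume $(\Det_E)$. Then $W^+$ is defined on $1_{[0,E)}(\hat H)\Gamma(\cH_{\rm p})$ and maps this space onto $1_{[0,E)}(H)\cH$. In particular, $(\Det)$ implies that $W^+:\Gamma(\cH_{\rm p})\to\cH$ is unitary.
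\end{theorem}

\begin{corollary}
Assume $(\Det)$ and, as in \cite{DG13}, that $M$ has no spectrum in $(m,2m)$. Then the Haag-Ruelle scattering states of particles of mass $m$ span $\cH$ if and only if $M$ has no eigenvalue in $[2m,\infty)$.
\end{corollary}

We turn to detectors. Let $B$ be almost local, with compact transfer disjoint from the closed forward light cone $V_+$, and put $(a_B\Psi)(\bx)=B(\bx)\Psi$. By an estimate of Buchholz \cite{Bu90}, see also \cite[Sect.~3]{DG13}, the map $a_B:\cH\to\cH\otimes L^2(\R^d)$ is bounded on each subspace of bounded energy. Let $h(\bx,\xi)$ be a Schwartz function on $T^*\R^d$, or a bounded continuous function of $\bx$ alone, and let $h^{\rm w}_t$ be the Weyl quantization of $h(\bx/t,\xi)$. The detectors of \cite{AH67,DG13} are
\[
C_t=\e^{\ii tH}a_B^*(1\otimes h_t^{\rm w})a_B\e^{-\ii tH}.
\]
With $D=-\ii\nabla_\bx$ we define, on vectors of bounded energy,
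\[
Z_\mu=a_B^*\,h(\nabla\omega_\mu(P+D),D)\,a_B|_{\cH_\mu},\qquad Z=\bigoplus_\mu1_{\{\mu\}}(M)Z_\mu .
\]

\begin{theorem}\label{detectors}
Assume $(\Det)$.
\begin{enumerate}
\item For every $\Psi$ of bounded energy, $C_t\Psi\to W^+\dG(Z)W^{+*}\Psi$ weakly as $t\to\infty$.
\item The convergence is in norm for all such $\Psi$ if and only if $\Ran Z_\mu\subset\cH_\mu$ for all $\mu$. Any product $C_{1,t}\cdots C_{n,t}$, $n\geq1$, of detectors with this property converges strongly on all vectors of bounded energy.
\end{enumerate}
\end{theorem}

For example, suppose that $\cH_{\rm p}=\cH_m$ and that the transfer of $B^*$ lies in $V_+$ and meets $\mathrm{Sp}\,U$ only on the hyperboloid of mass $m$. Then $B(\bx)\cH_m\subset\mathbb C\Om$ and $B^*\Om\in\cH_m$, so the condition in (2) holds for every $h$.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Scalar products are antilinear in the first entry, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Error terms in operator identities refer to the operator norm, and $t\geq1$ whenever we divide by $t$. The boost along the $j$-th axis is $\e^{\ii\theta K_j}$. Its vector field has time component $x^j$ and $j$-th component $x^0$.

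For real $\omega$ with bounded derivatives of all orders $\geq1$, and $h$ as above, we use the standard formula (cf.\ \cite[Prop.~3.1]{DG13})
\begin{equation}\label{asvel}
\mathop{\text{s-lim}}_{t\to\infty}\e^{\ii t\omega(D)}h_t^{\rm w}\e^{-\ii t\omega(D)}=h(\nabla\omega(D),D).
\end{equation}
For $h=h(\bx)$ it expresses the strong resolvent convergence of $\bx/t+\nabla\omega(D)$. It therefore extends to bounded $h(\bx)$ which are continuous outside a null set for the spectral measure of $\nabla\omega(D)$.

\subsection{Some consequences of almost locality}
We denote truncated vacuum expectation values by $\langle O_1,\dots,O_n\rangle^{\rm c}$. The following version of Ruelle's cluster theorem \cite{Ru62} is proved in Appendix~\ref{app}.

\begin{lemma}\label{cluster}
Let $O_1,\dots,O_n$ be almost local with compact transfers. Put $\delta=\max|\bx_i-\bx_j|$ and $\tau=\max|x_i^0-x_j^0|$. Then for every $L$
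\[
|\langle O_1(x_1+z_1),\dots,O_n(x_n+z_n)\rangle^{\rm c}|\leq C_L\langle\un z\rangle^L\langle(\delta-4n\tau)_+\rangle^{-L}.
\]
\end{lemma}

Write $w(\un x)=A_1(x_1)\cdots A_n(x_n)\Om$. For two words we have the expansion
\begin{equation}\label{exp}
(w'(\un x')|w(\un x))=\sum_\pi\prod_{\beta\in\pi}\langle\cdots\rangle^{\rm c}_\beta ,
\end{equation}
where $\pi$ runs over the partitions of the primed and unprimed points into blocks $\beta$. A truncated function vanishes if its last entry, or the adjoint of its first entry, annihilates $\Om$. So \emph{every contributing block contains a primed and an unprimed point}. Each term of \eqref{exp} thus has a block of spatial diameter at least $d_H(X,X')$, the Hausdorff distance between the sets $\{\bx_i\}$ and $\{\bx_j'\}$.

For fixed $X$, the volume of $\{X':d_H(X,X')\leq R\}$ is bounded by a polynomial in $R$, uniformly in $X$. By the Schur test, a kernel bounded by $\phi(d_H(X,X'))$, with $\phi$ decreasing, defines an operator of norm at most
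\begin{equation}\label{schur}
C\sum_{j\geq0}(1+j)^{d\max(n,n')}\phi(j).
\end{equation}
In particular, kernels which tend to zero uniformly, and are dominated by a fixed rapidly decreasing function of $d_H$, tend to zero in operator norm. If $X$ and $X'$ lie in the support of $1_r$, any block with more than two points has diameter at least $r$. The partitions into pairs give the scalar product in Fock space. This proves the first statement of the next lemma, and the second follows by Fourier transformation.

\begin{lemma}\label{fock}
As $r\to\infty$, $\|1_r(J_{w'}^*U(x)J_w-\hat J_{w'}^*\hat U(x)\hat J_w)1_r\|\to0$ locally uniformly in $x$. The same holds with $\varphi(H,P)$ and $\varphi(\hat H,\hat P)$ in place of the translations, for $\varphi\in C_0^\infty(\R^{1+d})$.
\end{lemma}

\subsection{Auxiliary maps $J_{w,t}(c)$}
A \emph{symbol} for $w$ is a measurable function $c(X,\un k)$ which is smooth in $\un k=(k_1,\dots,k_n)$ on a neighbourhood of $\prod_i\supp\widehat A_i$, with all $\un k$-derivatives bounded there uniformly in $X$. These bounds are the seminorms of $c$. Choose a cutoff $\theta(\un k)$ in this neighbourhood, equal to $1$ near $\prod_i\supp\widehat A_i$, and write $\theta c=\int\check c(X,\un z)\e^{\ii\sum k_i\cdot z_i}d\un z$. We set
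\[
J_{w,t}(c)g=\int g(X)\,\check c(X,\un z)\,w(\un x+\un z)\,d\un z\,dX,\qquad x_i=(t,\bx_i).
\]
This does not depend on $\theta$. We omit $t=0$ and $c=1$ from the notation. Thus $J_{w,t}(c)=\e^{\ii tH}J_w(c)$, and multiplying $c$ by $\xi\cdot k_i$ amounts to applying $-\ii\xi^\nu\partial_\nu$ to the $i$-th letter.

\begin{lemma}\label{symbols}
\begin{enumerate}
\item $\|J_{w,t}(c)\|$ is bounded by a seminorm of $c$.
\item $\varphi(H,P)J_{w,t}(c)=J_{w,t}(\varphi(\sum k_i)c)$ for smooth $\varphi$.
\item Let $\zeta$ be a bounded function of the set $\{\bx_i\}$, with Lipschitz constant $\ell$ for $d_H$. Then $\|[\zeta,J_{w'}^*J_w(c)]\|\leq C\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\check c$ decreases rapidly in $\un z$, uniformly in $X$. By Lemma~\ref{cluster}, the kernel of $J_{w'}(c')^*J_w(c)$ decreases rapidly in $d_H$. Now \eqref{schur} gives (1) and (3). Part (2) is clear for $\varphi(k)=\e^{\ii k\cdot x}$ and follows in general by superposition.
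\end{proof}

\subsection{Consequences of Lorentz covariance}
Let $A,A'$ be letters, $A^{[j]}=\ii[K_j,A]$, and let $\varphi$ be a bounded Borel function. Since $\varphi(M)$ commutes with boosts, differentiation gives
\begin{multline}\label{boost}
\ii\big(A'(x)\Om\big|\varphi(M)(x^jH-x^0P_j)A\Om\big)\\
=(A'^{[j]}(x)\Om|\varphi(M)A\Om)+(A'(x)\Om|\varphi(M)A^{[j]}\Om).
\end{multline}

\begin{lemma}\label{wiener}
Let $A$ be a letter.
\begin{enumerate}
\item If $|\varphi_l|\leq1$ and $\varphi_l(M)A\Om\to0$, then $\|\varphi_l(M)J_A\|\to0$.
\item For each $\eps>0$ there is a finite set $\Sigma\subset[m,\infty)$ such that, with $Q=1-1_\Sigma(M)$ and for all large $\tau$,
\[
\Big\|\frac1\tau\int_0^\tau\e^{\ii sH}QJ_AJ_A^*Q\e^{-\ii sH}ds\Big\|\leq\eps .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\|\varphi(M)J_A\|^2\leq\int|(A(\bx)\Om|\,|\varphi|^2(M)A\Om)|d\bx$, and the integrand is at most $\|\varphi(M)A\Om\|^2$. The vector $H^{-1}A\Om$ is again created by a letter, so we can iterate \eqref{boost} with $x^0=0$. This bounds the integrand by $C\langle\bx\rangle^{-d-1}$, uniformly in $|\varphi|\leq1$. Dominated convergence applies.

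(2) Let $\eps'>0$, and let $\Sigma$ consist of the sufficiently large atoms of the spectral measure of $M$ in $A\Om$. By (1) there is $\delta>0$ such that $\|1_I(M)QJ_A\|^2\leq\eps'$ for all intervals $I$ of length $\delta$. Partition $[m,\infty)$ into such intervals $I_j$.

Fix a Schwartz function $\varrho\geq1_{[0,1]}$ with compactly supported Fourier transform. The operator in (2) is dominated by $R=\tau^{-1}\int\varrho(s/\tau)\e^{\ii sH}QJ_AJ_A^*Q\e^{-\ii sH}ds$. This operator commutes with $P$, acts in a fixed bounded energy range of $\cH'$, and has energy transfer $O(1/\tau)$. For large $\tau$ we thus have $1_{I_j}(M)R1_{I_l}(M)=0$ if $|j-l|\geq2$. Hence $\|R\|\leq3\|\varrho\|_1\eps'$.
\end{proof}

\section{A calculus of propagation observables}\label{calc}

In Sections~\ref{calc}--\ref{proof1} we assume $(\Det_E)$. Choose $0<\kappa<m$ and $\kappa'>E$ such that the transfers of the $B_j^*$ lie in $\cK=\{\kappa<k^0<\kappa',\ |\bk|<\kappa'\}$, and put $N=\lceil E/\kappa\rceil$. In Sections~\ref{calc}--\ref{scat} all letters have transfers in $\cK$. Words of length $n>N$ create only vectors of energy above $E$, and the statements below are trivial for them. So we assume $n\leq N$.

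\subsection{Representation of states by words}
Let $\Pi=1_{(0,E]}(H)$. For $\Psi$ of energy at most $E$, condition \eqref{det} gives
\[
\|\Psi\|^2\leq|(\Om|\Psi)|^2+\sum_j\int\|B_j(\bx)\Psi\|^2d\bx .
\]
Each $B_j$ lowers the energy by at least $\kappa$, so the iteration of this inequality stops after $N$ steps. Let $\mathcal W$ be the set of words of lengths $1,\dots,N$ in the letters $B_j^*$, and put $\sJ_t(c)(g_w)_{w\in\mathcal W}=\sum_wJ_{w,t}(c)g_w$. We obtain
\begin{equation}\label{below}
\|\sJ_t^*\Psi\|\geq\|\Psi\|,\qquad\Psi\in\Pi\cH .
\end{equation}
Taking the inverse on $\Pi\cH$, we set $S=\sJ^*(\Pi\sJ\sJ^*\Pi)^{-1}\Pi$ and $S_t=S\e^{-\ii tH}$. Then
\begin{equation}\label{right}
\Pi\sJ_tS_t=\Pi,\qquad\|S_t\|\leq1 .
\end{equation}

\subsection{Admissible functions}
Fix an interval $[\alpha_0-\eta,\alpha_0+\eta]\subset[-2,2]$ and an integer $b_0\geq1+8E/\kappa$. Put $\sigma=\eta/b_0$ and $\gamma=8/(\kappa\sigma)$. The \emph{cuts} are the points $\alpha_b=\alpha_0+b\sigma$, for integers $|b|\leq b_0$. Given $X$, $t$ and $\un k\in\cK^n$, we set $y_i=x_i^1/t$, $\cE=\sum_ik_i^0$ and
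\begin{equation}\label{uv}
u_b=\gamma\sum_{y_i>\alpha_b}k_i^0(y_i-\alpha_b)-b^2,\qquad v_b=\gamma\sum_{y_i>\alpha_b}(k_i^1-\alpha_bk_i^0)-b^2 .
\end{equation}
The variables $\cE$, $v_b$ and $u_b-u_{b'}$ are affine in $\un k$, with coefficients bounded uniformly in $X$ and $t$. We write $\max u=\max_bu_b$ and $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{gap}
If $\cE\leq E$ and $|y_i-\alpha_b|\leq\sigma/2$ for some $i$, then $u_b\leq\max u-1$.
\end{lemma}

\begin{proof}
If $|b|=b_0$, then $u_b-u_0\leq\gamma E\sigma b_0-b_0^2\leq-1$. Otherwise
\[
u_{b+1}+u_{b-1}-2u_b=\gamma\sum_jk_j^0(\sigma-|y_j-\alpha_b|)_+-2\geq\gamma\kappa\sigma/2-2=2 .\qedhere
\]
\end{proof}

\begin{definition}
A smooth function $F(\cE,u,v)$ is \emph{admissible} if
\begin{enumerate}
\item it vanishes for $\cE$ outside a compact subset of $(0,E)$,
\item it is invariant under $u\mapsto u+a\mathbf 1$, $a\in\R$,
\item for each $b$, $\partial_{u_b}F=\partial_{v_b}F=0$ on $\{u_b<\max u-\frac12\}$.
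\end{enumerate}
\end{definition}

If $F$ satisfies (1) and (2), inserting \eqref{uv} gives a symbol $F_t$ with seminorms bounded in $t$. We define
\[
\Op_t(F)=\sJ_t(F_t)S_t .
\]
These operators are uniformly bounded and have range in $\Pi\cH$. For classical particles which do not cross the cuts, the motion in the time $s=\log t$ and its generator are
\[
\phi_s(\cE,u,v)=(\cE,v+\e^{-s}(u-v),v),\qquad\cD=(v-u)\cdot\nabla_u .
\]
Admissible functions form an algebra which is stable under $\cD$. For $0\leq\vartheta\leq\sigma/2$, define $u^\vartheta,v^\vartheta$ by restricting the sums in \eqref{uv} to $y_i>\alpha_b+\vartheta$.

\begin{lemma}\label{shift}
There is $s_0>0$ such that $F\circ\phi_s(\cE,u^\vartheta,v^\vartheta)=F\circ\phi_s(\cE,u,v)$ for all admissible $F$, all configurations, $0\leq\vartheta\leq\sigma/2$ and $0\leq s\leq s_0$.
\end{lemma}

\begin{proof}
We may assume $\cE\leq E$. If the $b$-th components of $(u,v)$ and $(u^\vartheta,v^\vartheta)$ differ, Lemma~\ref{gap} gives $u_b^\vartheta\leq u_b\leq\max u-1$. So $u_b\leq\max u-1$ on the whole segment joining the two points. On this segment $v-u$ is bounded modulo $\mathbf 1$. For small $s_0$, the map $\phi_s$ therefore changes each difference $u_b-u_{b'}$ by at most $\frac14$. By (3), $F$ is constant on the image of the segment.
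\end{proof}

We put $\rho=\sigma/(10(N+1))$ and decrease $s_0$ so that $(8N+3)(\e^{s_0}-1)\leq\rho$.

\subsection{Conservation laws}
The next lemma carries all the dynamical information needed for the propagation estimate.

\begin{lemma}\label{transport}
Let $F$ be admissible, $0\leq s\leq s_0$ and $t'=\e^st$. Then, uniformly in $s$ and for $c,c'$ in bounded sets of symbols,
\[
J_{w',t'}(\bar F_{t'}c')^*J_{w,t}(c)=J_{w',t'}(c')^*J_{w,t}((F\circ\phi_s)_tc)+O(t^{-1}).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the cuts.} Consider the $N+1$ shifts $\vartheta=5j\rho$, $0\leq j\leq N$. Each $y_i$ lies within $2\rho$ of at most one of the points $\alpha_b+\vartheta$. So for every $X$ there is a shift for which all $y_i$ keep distance $2\rho$ from all shifted cuts. Decomposing $c$ by indicator functions of $X$, we may assume that one $\vartheta$ works on the whole support of $c$. By Lemma~\ref{shift} we may use $u^\vartheta,v^\vartheta$ on both sides.

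The shifted cuts divide $\R$ into intervals. We assign each of the points $(t,\bx_i)$, $(t',\bx_j')$ to the interval containing $x^1/x^0$. Call a block of \eqref{exp} \emph{straddling} if its points are not all in one interval. Such a block contains an unprimed point and a point from a different interval, so its diameter is at least $2\rho t-3(t'-t)$. By Lemma~\ref{cluster} and the choice of $s_0$, a term with a straddling block is $O((t+d_H)^{-\infty})$ after integration over $\un z,\un z'$. By \eqref{schur} it contributes $O(t^{-\infty})$.

\emph{Step 2: linear functions.} Let $\lambda$ be a real linear form in $(\cE,u,v)$ which vanishes on $(0,\mathbf 1,0)$. Let $l'$ be $\lambda(\cE,u^\vartheta,v^\vartheta)$ for the primed configuration at time $t'$. Let $l$ be $\lambda\circ\phi_s(\cE,u^\vartheta,v^\vartheta)$ for the unprimed configuration at time $t$. Both have the form $\mathrm{const}+\sum_j\xi(x_j)\cdot k_j$, with the same constant and the same vector field $\xi=(\xi^0,\xi^1)$. Indeed, $\cE$ corresponds to $(1,0)$, while $v_b^\vartheta$ and $u_b^\vartheta$ correspond to
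\[
-\gamma(\alpha_b,1)\qquad\text{and}\qquad\gamma(x^1/t'-\alpha_b,\ x^0/t'-1)
\]
to the right of the cut $\alpha_b+\vartheta$, and to $0$ on its left.

On each interval $\xi$ is thus a Killing field $\xi_0+\xi_1(x^1,x^0)/t'$, with $|\xi_0|,|\xi_1|\leq C|\lambda|$. Since $\lambda(0,\mathbf 1,0)=0$, we have $\xi_1=0$ on the two unbounded intervals. Hence $|\xi(x_j)|\leq C|\lambda|$ at all points. We claim that
\begin{equation}\label{linear}
J_{w',t'}(l'c')^*J_{w,t}(c)-J_{w',t'}(c')^*J_{w,t}(lc)=O(|\lambda|t^{-1}),
\end{equation}
with a constant given by a product of seminorms of $c$ and $c'$. The kernel of the left side is obtained by applying $\ii\sum_j\xi^\nu(x_j)\partial_{j,\nu}$ to $(w'(\un x'+\un z')|w(\un x+\un z))$ and integrating against $\overline{\check c'}\check c$. Here $j$ runs over primed and unprimed points. If a block $\beta$ does not straddle, Poincar\'e invariance of the vacuum gives
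\[
\sum_{j\in\beta}\Big(\xi^\nu(x_j)\partial_{j,\nu}+\frac{\xi_1(x_j)}{t'}\big(z_j^1\partial_{j,0}+z_j^0\partial_{j,1}+\mathsf b_j\big)\Big)\langle\cdots\rangle_\beta^{\rm c}=0,
\]
where $\mathsf b_j$ replaces the $j$-th letter $A$ by $A^{[1]}$. Up to $O(t^{-\infty})$ we may therefore replace each $\xi^\nu(x_j)\partial_{j,\nu}$ by minus the second term in the bracket. The result is $1/t'$ times a finite sum of products $J^*J$ with modified words and symbols. Lemma~\ref{symbols}(1) gives \eqref{linear}.

\emph{Step 3: superposition.} Differentiate $J_{w',t'}(\e^{-\ii(1-a)l'}c')^*J_{w,t}(\e^{\ii al}c)$ in $a\in[0,1]$ and apply \eqref{linear}. This proves the assertion for $\e^{\ii\lambda}$, in the shifted variables, with error $O(\langle\lambda\rangle^Lt^{-1})$ for some $L$. The arguments of $F$ range over a set which is bounded modulo $(0,\mathbf 1,0)$. On this set $F=\int\tilde F(\lambda)\e^{\ii\lambda}d\lambda$ with a Schwartz function $\tilde F$, and the lemma follows.
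\end{proof}

\begin{proposition}\label{calculus}
Let $F,F'$ be admissible. Then
\begin{enumerate}
\item $\Op_t(F)J_{w,t}(c)=J_{w,t}(F_tc)+O(t^{-1})$,
\item $\Op_t(F)^*=\Op_t(\bar F)+O(t^{-1})$ and $\Op_t(F)\Op_t(F')=\Op_t(FF')+O(t^{-1})$,
\item $\Op_{t_2}(F)-\Op_{t_1}(F)=\int_{t_1}^{t_2}\Op_t(\cD F)\frac{dt}t+O(t_1^{-1})$, uniformly in $t_2\geq t_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{transport} with $w\in\mathcal W$ and $c=1$, and multiply by $S_t$. By \eqref{right},
\begin{equation}\label{star}
J_{w',t'}(c')^*\Op_t(F\circ\phi_s)=J_{w',t'}(\bar F_{t'}c')^*+O(t^{-1}).
\end{equation}
For $s=0$ this says $\Op_t(F)^*J_{w,t}(c)=J_{w,t}(\bar F_tc)+O(t^{-1})$. Since $\Op_t(F)^*=\Op_t(F)^*\sJ_tS_t$, we obtain the first part of (2), then (1), and then the second part of (2).

Next compare \eqref{star} for $(t,s)$ and for $(t',0)$, with $w'\in\mathcal W$ and $c'=1$. By \eqref{below},
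\[
\Op_{t'}(F)=\Op_t(F\circ\phi_s)+O(t^{-1}).
\]
Apply this to $F$ and to $\cD F$, and use $F\circ\phi_s-F=\int_0^s(\cD F)\circ\phi_{s'}ds'$. This gives (3) for $t_2\leq\e^{s_0}t_1$. In general we divide $[t_1,t_2]$ geometrically, and the errors sum to $O(t_1^{-1})$.
\end{proof}

\subsection{Splitting operators}
The tensor square of the net, on $\cH\otimes\cH$, satisfies our assumptions, including $(\Det_E)$ with the operators $B_j\otimes1$ and $1\otimes B_j$. We denote its propagation observables by $\Op_t^\otimes(F)$.

Fix $b$. Define $J^b_{w,t}(c)$, with values in $\cH\otimes\cH$, like $J_{w,t}(c)$, but with $A_i$ replaced by $A_i\otimes1$ if $y_i\leq\alpha_b$ and by $1\otimes A_i$ if $y_i>\alpha_b$. This is a finite sum of maps $J$ of the tensor square, whose symbols contain indicator functions of $X$. Call a symbol \emph{gapped} if it vanishes whenever some $|y_i-\alpha_b|<\sigma/4$. For gapped $c,c'$ and $t\leq t'\leq\e^{s_0}t$,
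\begin{equation}\label{transfer}
J^b_{w',t'}(c')^*J^b_{w,t}(c)=J_{w',t'}(c')^*J_{w,t}(c)+O(t^{-\infty}).
\end{equation}
Indeed, a truncated function of the tensor square vanishes if it involves both factors, and equals that of the original net otherwise. So the two sides differ only by terms with a block straddling $\alpha_b$.

Let $R$ be a finite sum, or an integral with respect to $dt'/t'$, of operators $J_{w,t'}(c)R'$ with $c$ gapped, $R'$ bounded and $t'\in[t,\e^{s_0}t]$. Let $R^b$ be the same expression with $J^b$ in place of $J$. Then \eqref{transfer} gives
\begin{equation}\label{transfer2}
R^{b*}R^b=R^*R+O(t^{-\infty}).
\end{equation}

If $F$ is admissible and supported in $\{u_b\geq\max u-\frac12\}$, then $F_t$ is gapped by Lemma~\ref{gap}. For such $F$ we define
\[
V_t^b(F)=\sJ_t^b(F_t)S_t:\ \cH\to\cH\otimes\cH .
\]
For a concatenated word $w_1w_2$, let $\iota_b$ be the indicator function of the set where the points of $w_1$ have $y_i<\alpha_b-\sigma/4$ and those of $w_2$ have $y_i>\alpha_b+\sigma/4$.

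\begin{proposition}\label{split}
For $F$ as above and admissible $F',F''$,
\begin{enumerate}
\item $\Op_t^\otimes(F')V_t^b(F)\Op_t(F'')=V_t^b(F'FF'')+O(t^{-1})$,
\item $V^b_{t_2}(F)-V^b_{t_1}(F)=\int_{t_1}^{t_2}V_t^b(\cD F)\frac{dt}t+O(t_1^{-1})$, uniformly in $t_2\geq t_1$,
\item $V_t^b(F)^*(J_{w_1,t}\otimes J_{w_2,t})=J_{w_1w_2,t}(\bar F_t\iota_b)+O(t^{-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{transfer2}, the relation $\Op_t(F)\Op_t(F'')-\Op_t(FF'')=O(t^{-1})$ carries over to $V^b_t$. Prop.~\ref{calculus}(1) for the tensor square then gives (1). In the same way Prop.~\ref{calculus}(3) carries over for $t_2\leq\e^{s_0}t_1$, and (2) follows by summation.

Where $\iota_b=0$, some point of $w_1$ or $w_2$ is at distance at least $\sigma t/4$ from all points which $\sJ_t^b(F_t)$ places in the same tensor factor. This region contributes $O(t^{-\infty})$ to (3). On the other hand $(J_{w_1,t}\otimes J_{w_2,t})\iota_b=J^b_{w_1w_2,t}(\iota_b)$. By \eqref{transfer}, the left side of (3) is therefore $\Op_t(F)^*J_{w_1w_2,t}(\iota_b)+O(t^{-\infty})$. Prop.~\ref{calculus} completes the proof.
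\end{proof}

\section{Propagation estimates}\label{prop}

We first construct a smooth convex substitute for $\max u$. Choose $\psi_0\in C^\infty(\R)$ which vanishes on $(-\infty,-\frac12]$, is positive elsewhere and satisfies $\int_{-\infty}^0\psi_0^2=1$. Let $\psi''=\psi_0^2$, with $\psi=0$ on $(-\infty,-\frac12]$. The equation
\[
\sum_b\psi'(u_b-\nu)=1
\]
has a unique solution $\nu(u)$. It is smooth by the implicit function theorem, and $\nu(u+a\mathbf 1)=\nu(u)+a$. The largest term of the sum lies in $[(2b_0+1)^{-1},1]$. Hence, for some $\eps_0>0$,
\begin{equation}\label{nu}
-\tfrac12+2\eps_0\leq\max u-\nu\leq0 .
\end{equation}
We put
\[
G=\nu+\sum_b\psi(u_b-\nu),\qquad p_b=\psi_0(u_b-\nu),\qquad\ell_b=p_b\,(v_b-u_b-\cD\nu).
\]
Then $\partial_bG=\psi'(u_b-\nu)$ and $\partial_b\nu=p_b^2/\sum_jp_j^2$. Consequently
\begin{equation}\label{convex}
\cD(G+\cD G)=\sum_{j,l}\partial_j\partial_lG\,(v_j-u_j)(v_l-u_l)=\sum_b\ell_b^2 .
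\end{equation}
On $\{u_b<\max u-\frac12\}$ the functions $p_b$, $\partial_b\nu$ and $\partial_bG$ vanish, by \eqref{nu}. Moreover $G+\cD G$ and $\ell_b$ are invariant under $u\mapsto u+a\mathbf 1$. So they become admissible after multiplication by a real cutoff $\chi=\chi(\cE)\in C_0^\infty((0,E))$.

\begin{proposition}\label{estimate}
For all $\Psi\in\cH$ and all $j$,
\[
\int_1^\infty\|\Op_t(\chi\ell_j)\Psi\|^2\frac{dt}t\leq C\|\Psi\|^2 .
\]
The same holds for $\Op_t^\otimes$.
\end{proposition}

\begin{proof}
Apply Prop.~\ref{calculus}(3) to $F=\chi^2(G+\cD G)$. The left side is bounded. By \eqref{convex} and Prop.~\ref{calculus}(2), $\Op_t(\cD F)=\sum_j\Op_t(\chi\ell_j)^*\Op_t(\chi\ell_j)+O(t^{-1})$.
\end{proof}

Next choose a smooth $\psi_1\geq0$ with $\psi_1=0$ on $(-\infty,-\eps_0]$ and $\psi_1=1$ on $[0,\infty)$. We set
\[
\tilde q_b=\prod_j\psi_1(u_b-u_j),\qquad q_b=\tilde q_b\Big/\sum_j\tilde q_j,\qquad F_b=\chi^3(q_b+\cD q_b).
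\]
The denominator is at least $1$, and $q_b$ is supported in $\{u_b\geq\max u-\eps_0\}$. On $\{u_j<\max u-\eps_0\}$ no $\tilde q_b$ depends on $u_j$: locally either $\tilde q_b=0$, or $u_b>u_j$ and $\psi_1(u_b-u_j)=1$. Thus $F_b$ is admissible, $V_t^b(F_b)$ is defined, and
\begin{equation}\label{unity}
\sum_bF_b=\chi^3 .
\end{equation}

\begin{theorem}\label{DS}
The operators $V_t^b(F_b)$ and their adjoints converge strongly as $t\to\infty$. We denote the limit of $V_t^b(F_b)$ by $V^b$.
\end{theorem}

\begin{proof}
By \eqref{nu}, $p_j$ is bounded below on the support of $\partial_jq_b$. Hence $q_{b,jl}=\partial_j\partial_lq_b/(p_jp_l)$ is smooth, and $\chi q_{b,jl}$ is admissible. Since $\mathbf 1\cdot\nabla q_b=0$, we have $\cD F_b=\chi^3\sum_{j,l}\ell_jq_{b,jl}\ell_l$. By Props.~\ref{calculus} and~\ref{split},
\begin{multline*}
|(\Xi|(V_{t_2}^b(F_b)-V_{t_1}^b(F_b))\Psi)|\\
\leq C\sum_{j,l}\int_{t_1}^{t_2}\|\Op_t^\otimes(\chi\ell_j)\Xi\|\,\|\Op_t(\chi\ell_l)\Psi\|\frac{dt}t+\frac C{t_1}\|\Xi\|\|\Psi\| .
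\end{multline*}
Use the Cauchy-Schwarz inequality and Prop.~\ref{estimate}. Taking the supremum over unit vectors $\Xi$, or over unit vectors $\Psi$, gives the two Cauchy properties.
\end{proof}

\section{Construction of scattering states}\label{scat}

Let $w$ be a word and $\un\mu=(\mu_1,\dots,\mu_n)$, $\mu_i\geq m$. Define $\hat J_w^{\un\mu}$ like $\hat J_w$, with $A_i\Om$ replaced by $1_{\{\mu_i\}}(M)A_i\Om$. For $g\in L^2(\R^{nd})$ put $g_t=\e^{-\ii t\sum\omega_{\mu_i}(D_i)}g$. This family is separating by \eqref{asvel}.

Let $w^\delta$ be the word of smeared letters with $A_i^\delta\Om=\varphi((M-\mu_i)/\delta)A_i\Om$, where $\varphi\in C_0^\infty(\R;[0,1])$ and $\varphi(0)=1$. By Lemma~\ref{wiener}(1),
\begin{equation}\label{delta}
\lim_{\delta\to0}\|J_{A_i^\delta}-1_{\{\mu_i\}}(M)J_{A_i}\|=0 .
\end{equation}
Let $c$ be a symbol which is continuous in $X$ outside finitely many hyperplanes, and put $c_t(X,\un k)=c(X/t,\un k)$. Let $c^\sharp$ be the Fourier multiplier obtained from $\theta c$ by substituting $\nabla\omega_{\mu_i}(D_i)$ for $\bx_i$ and $(\omega_{\mu_i}(D_i),D_i)$ for $k_i$.

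\begin{lemma}\label{char}
$\Psi=W^+\hat J_w^{\un\mu}c^\sharp g$ holds if and only if
\[
\lim_{\delta\to0}\limsup_{t\to\infty}\|\Psi-J_{w^\delta,t}(c_t)g_t\|=0 .
\]
\end{lemma}

\begin{proof}
Let $w^\delta_{\un z}$ be the word with letters $A_i^\delta(z_i)$. Then
\[
J_{w^\delta,t}(c_t)g_t=\e^{\ii tH}\int J_{w^\delta_{\un z}}\,\check c(X/t,\un z)g_t\,d\un z .
\]
Consider the same expression with $\hat H$ and $\hat J$. By \eqref{delta}, up to an error which vanishes with $\delta$ uniformly in $t$, it equals
\[
\hat J_w^{\un\mu}\int\e^{\ii\sum k_i\cdot z_i}\,\e^{\ii t\sum\omega_{\mu_i}(D_i)}\check c(X/t,\un z)g_t\,d\un z,\qquad k_i=(\omega_{\mu_i}(D_i),D_i).
\]
This tends to $\hat J_w^{\un\mu}c^\sharp g$ by \eqref{asvel} and dominated convergence.

The operators $J_{w^\delta_{\un z}}$ and $\hat J_{w^\delta_{\un z}}$ are norm continuous and polynomially bounded in $\un z$. Replacing them by step functions turns both integrals into finite sums as in Def.~\ref{defW}, with errors that are small uniformly in $t$. This proves sufficiency. For necessity, apply Lemma~\ref{fock} to the difference between these sums and those provided by Def.~\ref{defW}.
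\end{proof}

\begin{proposition}\label{glue}
Suppose that $\hat\Psi_a=\hat J_{w_a}^{\un\mu_a}g_a$, $a=1,2$, lie in the domain of $W^+$. Then, with $F_{b,1}$ the symbol of $F_b$ at $t=1$,
\[
V^{b*}(W^+\hat\Psi_1\otimes W^+\hat\Psi_2)=W^+\hat J_{w_1w_2}^{\un\mu_1\un\mu_2}(F_{b,1}\iota_b)^\sharp(g_1\otimes g_2).
\]
In particular, the right side is defined.
\end{proposition}

\begin{proof}
Approximate $W^+\hat\Psi_a$ by Lemma~\ref{char} with $c=1$. Apply $V_t^b(F_b)^*$, using Thm.~\ref{DS} and Prop.~\ref{split}(3) for fixed $\delta$. Then use Lemma~\ref{char} again.
\end{proof}

We call $\hat J_w^{\un\mu}(g_1\otimes\cdots\otimes g_n)$, $n\geq1$, \emph{elementary} if the Fourier transforms of the $g_i$ have compact supports on which $\sum\omega_{\mu_i}<E$, and on which the velocities $\partial_1\omega_{\mu_i}$ range in disjoint compact intervals, ordered from left to right.

Since $PJ_A=J_AD$, the spectrum of $P$ on $\cH'$ is absolutely continuous. So coinciding velocities form a null set. The vectors $A\Om$ with $\supp\widehat A\subset\cK$ are dense in the spectral subspace of $\cK$. Hence the elementary vectors are total in $1_{(0,E)}(\hat H)\Gamma(\cH_{\rm p})$.

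\begin{proposition}\label{exist}
The domain of $W^+$ contains $1_{[0,E)}(\hat H)\Gamma(\cH_{\rm p})$, and $W^+$ is the identity on its single-particle part.
\end{proposition}

\begin{proof}
We treat elementary vectors $\hat\Psi$ by induction on $n$. The case $n=1$ follows from \eqref{delta} and Lemma~\ref{char}. For $n\geq2$, let $\hat\Psi_1$ be the first particle and $\hat\Psi_2$ the remaining ones. Place $[\alpha_0-2\eta,\alpha_0+2\eta]$ between the first two velocity intervals, and let $\chi=1$ on the range of $\sum\omega_{\mu_i}$. Then $\iota_b=1$ at the relevant velocities, for every $b$. Sum Prop.~\ref{glue} over $b$. By \eqref{unity}, the Fock vectors on the right add up to $\hat\Psi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

The subspace $\mathcal N=(\Ran W^+)^\perp$ is translation invariant. By Prop.~\ref{exist}, it remains to show that $H\geq E$ on $\mathcal N$. Suppose instead that the bottom $E_0$ of the spectrum of $H|_{\mathcal N}$ is less than $E$. Choose a unit vector $\Psi\in\mathcal N$ and a cutoff with
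\[
\chi\in C_0^\infty((0,\min(E,E_0+m))),\qquad0\leq\chi\leq1,\qquad\chi(H)\Psi=\Psi .
\]
By Prop.~\ref{exist}, the spectral measure of $M$ in $\Psi$ has no atoms. We write $\Psi_t=\e^{-\ii tH}\Psi$. From now on words are arbitrary.

\subsection{Absence of ballistic spreading}

\begin{proposition}\label{nospread}
For every word $w$, every index $i$ and $f\in C_0^\infty(\R^d)$,
\[
\lim_{t\to\infty}\|f(\bx_i/t)J_w^*\Psi_t-J_w^*f(P/H)\Psi_t\|=0 .
\]
\end{proposition}

\begin{proof}
Let $|a|\leq1$, $0<\eta\leq\frac15$ and $\Psi'=1_\Delta(P/H)\Psi$, where the first coordinate is at most $a$ on $\Delta$. We first show that
\begin{equation}\label{half}
\lim_{t\to\infty}1_{\{x_i^1\geq(a+5\eta)t\}}J_{w,t}^*\Psi'=0 .
\end{equation}
Place the cuts in $[a+2\eta,a+4\eta]$. Split the symbol of $F_b$ at time $t$ as $c_b^-+c_b^0+c_b^+$, according to whether the points lie all to the left of $\alpha_b$, on both sides, or all to the right. Put $\Psi_b^\bullet(t)=\sJ_t(c_b^\bullet)S_t\Psi'$. By \eqref{unity} and \eqref{right},
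\[
\Psi'=\sum_b\big(\Psi_b^-(t)+\Psi_b^0(t)+\Psi_b^+(t)\big).
\]

The vector $V^b\Psi'$ has total energy less than $E_0+m$. In its component in $\cH'\otimes\cH'$, each factor thus has energy less than $E_0$ and so lies in $\Ran W^+$. This component is therefore in the closed span of the vectors $W^+\hat\Psi_1\otimes W^+\hat\Psi_2$ with elementary $\hat\Psi_1,\hat\Psi_2$. It vanishes by Prop.~\ref{glue}, because $\Psi'\in\mathcal N$. Hence $\sJ_t^b(c_b^0)S_t\Psi'\to0$, and $\Psi_b^0(t)\to0$ by \eqref{transfer2}.

The component of $V_t^b(F_b)\Psi'$ in $\Om\otimes\cH'$ is $\Om\otimes\Psi_b^+(t)$. So $\Psi_b^+(t)$ converges in norm. Choose $\varphi\in C_0^\infty(\R^{1+d})$, supported in $\{k^1\leq(a+\eta)k^0\}$, with $\varphi(H,P)\Psi'=\Psi'$. On the support of $c=\varphi(\sum k_j)c_b^+$ we have
\[
\varrho:=\sum_j(x_j^1k_j^0-tk_j^1)\geq\kappa\sum_j(x_j^1-(a+\eta)t)\geq C^{-1}\Big(t+\sum_j|x_j^1|\Big).
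\]
Hence all seminorms of $c/\varrho$ are $O(t^{-1})$. As in Step 2 of Lemma~\ref{transport}, $K_1$ acts on a word as multiplication of the symbol by $\varrho$, up to terms bounded by seminorms of that symbol. For $\Phi$ in the domain of $K_1$ this gives
\[
\sJ_t(c)^*\Phi=\sJ_t(c/\varrho)^*K_1\Phi+O(t^{-1})=O(t^{-1}).
\]
So $\varphi(H,P)\Psi_b^+(t)$ tends to zero weakly, and hence in norm.

We have shown that $\Psi'=\sum_b\sJ_t(\varphi(\sum k_j)c_b^-)S_t\Psi'+o(1)$. These symbols are supported in $\{\max_jx_j^1\leq(a+4\eta)t\}$. Lemma~\ref{symbols}(3), with $\zeta$ a function of $\max_jx_j^1/t$, gives \eqref{half}.

The same argument applies to each coordinate axis and each orientation. Partition $[-1,1]^d$ into cubes $\Delta$ of side $\eta$, with centres $a_\Delta$. Then $J_{w,t}^*1_\Delta(P/H)\Psi$ is asymptotically supported where $\bx_i/t$ lies in the concentric cube of side $11\eta$. These larger cubes have bounded overlap. Hence
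\[
\limsup_{t\to\infty}\Big\|\sum_\Delta(f(\bx_i/t)-f(a_\Delta))J_{w,t}^*1_\Delta(P/H)\Psi\Big\|\leq C\eta,
\]
and we let $\eta\to0$.
\end{proof}

\subsection{Decomposition into distant clusters}
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For bounded functions of $r,T\in\mathbb N$ and $t\geq0$ we define a mean and a seminorm by
\[
\mathbb E\,F=\lim_{r\to\mathcal U}\lim_{T\to\mathcal U}\frac1T\int_0^TF\,dt,\qquad\tn{\Phi}^2=\mathbb E\|\Phi_t\|^2 .
\]
The mean is invariant under fixed shifts of $t$. We suppress $r$ and $T$ in the notation.

\begin{lemma}\label{profile}
For each $\eps>0$ there are finitely many words $w$ and uniformly bounded families $g_{w,t}\in L^2$, continuous in $t$, such that $\Phi_t=\sum_wJ_wg_{w,t}$ satisfies $\tn{\Psi-\Phi}\leq\eps$, and such that $|\bx_i|\leq3T$ and $|\bx_i-\bx_j|\geq r$, $i\neq j$, on the supports. The words do not depend on $r$, $T$ or $t$.
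\end{lemma}

\begin{proof}
We start from $\Psi_t=\chi(H)\sJ S\Psi_t$. Let $\zeta$ be a smooth function of $\max_i|\bx_i|/T$, with values in $[0,1]$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. By \eqref{below} and Lemma~\ref{symbols}(3),
\[
\|\chi(H)\sJ(1-\zeta)S\Psi_t\|\leq\|(1-\zeta)\sJ^*\Psi_t\|+O(T^{-1}).
\]
The right side has mean zero by Prop.~\ref{nospread}. So we may replace $S\Psi_t$ by $g_t=\zeta S\Psi_t$.

The function
\[
r\mapsto\lim_{T\to\mathcal U}\frac1T\int_0^T\sum_{w\in\mathcal W}\sum_{i<j}\|1_{\{|\bx_i-\bx_j|\leq r\}}g_{w,t}\|^2dt
\]
is increasing and bounded. Choose $r_0$ where it is close to its supremum. With a small error in $\tn{\cdot}$ we may then discard all configurations with some $|\bx_i-\bx_j|\in(r_0,r]$. With another small error we replace $\chi(H)J_w$ by a Riemann sum of time translates of $J_w$.

For $r>2r_0$, the relation $|\bx_i-\bx_j|\leq r_0$ is an equivalence relation on the remaining configurations. We treat each partition into classes separately, and reorder the letters so that each class is consecutive. This only commutes letters at distance at least $r$. By the remark after \eqref{schur}, applied to the Gram kernel of the difference, the error vanishes in norm as $r\to\infty$.

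Choose a reference point in each class. The relative positions $X_0$ of the other points range over a fixed compact set. For given $X_0$, the product of the letters of a class is a single letter, located at the reference point. Our vector is thus a finite sum of integrals $\int J_{w_{X_0}}g_t(\cdot,X_0)dX_0$. By the same remark, $X_0\mapsto J_{w_{X_0}}$ is norm continuous. Approximating it by a step function completes the proof.
\end{proof}

We put $\hat\Phi_t=\sum_w\hat J_wg_{w,t}$. By Lemma~\ref{fock}, locally uniformly in $s\geq0$ as $r\to\infty$,
\begin{equation}\label{evol}
\|\hat\Phi_{t+s}-\e^{-\ii s\hat H}\hat\Phi_t\|\leq\|\Psi_{t+s}-\Phi_{t+s}\|+\|\Psi_t-\Phi_t\|+o(1).
\end{equation}

\subsection{A virial identity}
On the $n$-particle sector of $\Gamma(\cH')$, $n\geq1$, let
\[
\Theta=\dG(P^2/H)-\hat P^2/\hat H=\sum_iH_i\,|P_i/H_i-\hat P/\hat H|^2\geq0,
\]
where $(H_i,P_i)$ is the energy-momentum of the $i$-th factor.

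\begin{proposition}\label{virial}
For $\eps\leq1$ we have $\mathbb E(\hat\Phi_t|\chi(\hat H)\Theta\hat\Phi_t)\leq C\eps$, with $C$ independent of $\eps$.
\end{proposition}

\begin{proof}
Choose $f\in C_0^\infty(\R^d;\R^d)$ with $f(\bx)=\bx$ for $|\bx|\leq3$. Define a symbol and an operator by
\[
a=T\sum_if(\bx_i/T)\cdot\bk_i,\qquad Y=\chi(H)\sJ(a)S .
\]
Then $\|Y\|\leq CT$. All estimates below are uniform in $T$.

\emph{Step 1: commutator bounds.} For two words put
\[
R(s)=J_{w'}(a)^*\e^{-\ii sH}J_w-J_{w'}^*\e^{-\ii sH}J_w(a).
\]
Its kernel is obtained by applying $-\ii T\sum_jf(\bx_j/T)\cdot\nabla_j$ to \eqref{exp}, with the primed points at time $s$. Each block is translation invariant. Within a block we may therefore subtract from $Tf(\bx_j/T)$ its value at one point of that block. The coefficients are then bounded by a constant times the diameter of the block. Lemma~\ref{cluster} and \eqref{schur} give $\|R(s)\|\leq C\langle s\rangle^L$ for some $L$.

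Write $\chi(H)=\int\tilde\chi(s)\e^{-\ii sH}ds$. Using \eqref{right}, we obtain for every word
\[
J_w^*\e^{-\ii sH}Y=J_w(a)^*\chi(H)\e^{-\ii sH}+O(1),\qquad s=0,1 .
\]
It follows that $Y^*=Y^*\sJ S=Y+O(1)$ and, by \eqref{below}, that $[Y,\e^{-\ii H}]=O(1)$. Hence, uniformly in $\tau\in\mathbb N$,
\begin{gather}
\|[Y,\e^{-\ii\tau H}]\|\leq C\tau,\label{comm1}\\
J_{w'}^*[Y,\e^{-\ii\tau H}]J_w=\int\tilde\chi(s)R(\tau+s)ds+O(1).\label{comm2}
\end{gather}

\emph{Step 2: distant clusters.} Restrict $R(s)$ on both sides to configurations as in Lemma~\ref{profile}. The terms with a block of more than two points are $O(\langle s\rangle^L/r)$, for some $L$. In the other terms one pair is differentiated, and it gives the factor
\[
(\bx'-\bx)\cdot(A'(s,\bx')\Om|PA(\bx)\Om).
\]
Apply \eqref{boost} to the letters creating $H^{-1}P_jA\Om$. This shows that the factor equals $s(A'(s,\bx')\Om|P^2H^{-1}A(\bx)\Om)$ plus the kernels of finitely many operators $J_{A_1}^*\e^{-\ii sH}J_{A_2}$. Thus, on these configurations,
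\begin{equation}\label{pairs}
R(s)=s\,\hat J_{w'}^*\e^{-\ii s\hat H}\dG(P^2/H)\hat J_w+O(1)+O(\langle s\rangle^L/r),
\end{equation}
where $O(1)$ is uniform in $s$.

\emph{Step 3: boundary terms.} For fixed $s$ we have $T^{-1}Y^*\Psi_s\to0$ as $T\to\infty$, because $f(0)=0$. Prop.~\ref{nospread} applies to $\Psi_s$ and to words with a differentiated letter. Together with $S^*\sJ^*\Pi=\Pi$ it gives
\[
T^{-1}Y^*\Psi_{T+s}=S^*\sum_i\sJ(\bk_i)^*\cdot\frac PH\Psi_{T+s}+o(1)=\frac{P^2}H\Psi_{T+s}+o(1).
\]
Now $(\Psi_{t+\tau}|[Y,\e^{-\ii\tau H}]\Psi_t)=(\Psi_{t+\tau}|Y\Psi_{t+\tau})-(\Psi_t|Y\Psi_t)$. The integral over $t$ telescopes, so
\[
\mathbb E(\Psi_{t+\tau}|[Y,\e^{-\ii\tau H}]\Psi_t)=\tau(\Psi|P^2H^{-1}\Psi).
\]

\emph{Step 4.} Divide by $\tau$. By \eqref{comm1}, replacing $\Psi$ by $\Phi$ on the left costs $O(\eps)$. Insert \eqref{comm2} and \eqref{pairs}. Then replace $\hat\Phi_{t+\tau}$ by $\e^{-\ii\tau\hat H}\hat\Phi_t$, which costs $O(\eps)$ by \eqref{evol} and $\|\chi(\hat H)\dG(P^2/H)\|\leq E$. Letting $\tau\to\infty$, we get
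\[
\mathbb E(\hat\Phi_t|\chi(\hat H)\dG(P^2/H)\hat\Phi_t)=(\Psi|P^2H^{-1}\Psi)+O(\eps).
\]
By Lemma~\ref{fock}, the same holds with $\hat P^2/\hat H$ in place of $\dG(P^2/H)$. Subtraction gives the claim.
\end{proof}

\subsection{End of the proof}
Let $\Phi^1$ be given by Lemma~\ref{profile} with $\eps=\frac1{10}$. For a finite set $\Sigma$ of masses put $Q=1-1_\Sigma(M)$ and $\hat Q=1-\Gamma(1_\Sigma(M))$. For every $s\geq0$,
\[
\|\hat Q\hat\Phi^1_t\|^2\leq\|\hat\Phi^1_{t+s}-\e^{-\ii s\hat H}\hat\Phi^1_t\|\,\|\hat Q\hat\Phi^1_t\|+|(\hat\Phi^1_{t+s}|\e^{-\ii s\hat H}\hat Q\hat\Phi^1_t)| .
\]
On $n$-particle vectors $\hat Q=\sum_i(1-Q)^{\otimes(i-1)}\otimes Q\otimes1^{\otimes(n-i)}$. So the last term is bounded by a finite sum of terms $C\|J_{A'}^*Q\e^{-\ii sH}J_Ag_{w,t}\|$. Here $A,A'$ are letters occurring in $\Phi^1$, the operator acts in one variable, and $C$ does not depend on $\Sigma$. By Lemma~\ref{wiener}(2), we can choose $\Sigma$ and $\tau$ so that its average over $s\in[0,\tau]$ is at most $\frac3{100}$. Average the inequality over $s$, take the mean and use \eqref{evol}. We obtain $\tn{\hat Q\hat\Phi^1}^2\leq\frac15\tn{\hat Q\hat\Phi^1}+\frac3{100}$, that is, $\tn{\hat Q\hat\Phi^1}\leq\frac3{10}$.

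We keep this $\Sigma$ fixed. Let $\Phi$ be given by Lemma~\ref{profile} with any $\eps\leq\frac1{10}$. Lemma~\ref{fock} gives $\tn{\hat\Phi-\hat\Phi^1}\leq\frac15$, so $\tn{\hat Q\hat\Phi}\leq\frac12$.

Let $\Sigma'$ be the finite set of those sums of elements of $\Sigma$, with repetitions, which do not exceed $E$. The mass distribution of $\Psi$ has no atoms. So there is $\varphi_0\in C_0^\infty((0,\infty)\setminus\Sigma')$, with values in $[0,1]$, such that $\varphi(H,P)=\chi(H)\varphi_0(M)$ satisfies $\|\varphi(H,P)\Psi\|\geq\frac9{10}$. By Lemma~\ref{fock},
\[
\tn{(1-\hat Q)\varphi(\hat H,\hat P)\hat\Phi}\geq\tfrac9{10}-\tfrac1{10}-\tfrac12=\tfrac3{10}.
\]
The configurations of momenta with masses in $\Sigma$ and total energy at most $E$ form a compact set. On it $\Theta$ vanishes only if all velocities agree, and then the total mass belongs to $\Sigma'$. Hence there is $\gamma_0>0$, independent of $\eps$, with
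\[
\chi(\hat H)\Theta\geq\gamma_0(1-\hat Q)\varphi(\hat H,\hat P)^2 .
\]
Prop.~\ref{virial} now gives $\frac9{100}\gamma_0\leq C\eps$ for all small $\eps$. This contradiction proves Thm.~\ref{main}. \qed

\section{Proof of Theorem \ref{detectors}}\label{proof2}

\emph{Single-particle states.} We have $a_B\e^{-\ii\by\cdot P}=\e^{-\ii\by\cdot(P+D)}a_B$. Let $\psi\in\cH_\mu$ have bounded energy. Formula \eqref{asvel}, applied for each value of $P$, gives
\begin{equation}\label{one}
C_t\psi=\e^{\ii t(H-\omega_\mu(P))}Z_\mu\psi+o(1).
\end{equation}
This converges in norm if and only if $Z_\mu\psi\in\cH_\mu$, which proves the necessity in (2). For $\mu'\neq\mu$, the operator $H-\omega_\mu(P)=\omega_{\mu'}(P)-\omega_\mu(P)$ has absolutely continuous spectrum on $\cH_{\mu'}$. Hence the compression of $C_t$ to $\cH_{\rm p}$ converges weakly to $Z$ on vectors of bounded energy.

\emph{Reduction to Fock space.} Let $\Psi=W^+\hat\Psi$ and $\Psi'=W^+\hat\Psi'$ have bounded energy. By Thm.~\ref{main}, every vector of bounded energy has this form. We claim that for any detectors
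\begin{equation}\label{reduce}
(\Psi'|C_{1,t}\cdots C_{n,t}\Psi)-(\hat\Psi'|\dG(C_{1,t})\cdots\dG(C_{n,t})\hat\Psi)\to0 .
\end{equation}
Put $N_{j,t}=\e^{-\ii tH}C_{j,t}\e^{\ii tH}$. Apply a fixed smooth energy cutoff to the approximants in Def.~\ref{defW}. This keeps the detectors bounded independently of $\eps$, and it only superposes time translates of the words. It therefore suffices to show that
\[
1_r\big(J_{w'}^*N_{1,t}\cdots N_{n,t}J_w-\hat J_{w'}^*\dG(N_{1,t})\cdots\dG(N_{n,t})\hat J_w\big)1_r
\]
tends to zero in norm as $r\to\infty$, uniformly in $t$.

Each $N_{j,t}$ has the form $\int h_t^{\rm w}(\by+\bx,\by)O_\bx(\by)d\bx\,d\by$, where $O_\bx=B^*(\bx)B$. The kernel decreases rapidly in $\bx$, uniformly in $t$ and $\by$, or is a bounded multiple of $\delta(\bx)$. Expand in truncated functions, treating each $O_\bx$ as one operator. The constants in Lemma~\ref{cluster} grow polynomially in $\bx$.

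Since $O_\bx\Om=O_\bx^*\Om=0$, every block still contains a primed and an unprimed letter. So the integrals over $\by$ converge, and by \eqref{schur} blocks with more than two letters do not contribute as $r\to\infty$. The remaining blocks are $\langle A'^*,O_1,\dots,O_l,A\rangle^{\rm c}=(A'\Om|O_1\cdots O_lA\Om)$. Their sum is exactly the Fock space expression. This proves \eqref{reduce}.

Part (1) follows from \eqref{reduce} with $n=1$ and the weak convergence on $\cH_{\rm p}$. If $\Ran Z_\mu\subset\cH_\mu$ for all $\mu$, then $\dG(C_t)\hat\Psi\to\dG(Z)\hat\Psi$ in norm, by \eqref{one}. Applying \eqref{reduce} to $C_t^*C_t$ gives $\|C_t\Psi\|\to\|\dG(Z)\hat\Psi\|$, so the weak limit is a norm limit. Products converge because detectors are uniformly bounded on subspaces of bounded energy and change the energy by a bounded amount. \qed

\appendix

\section{Some technical proofs}\label{app}

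\subsection{Proof of Lemma \ref{cluster}}
The displacements change $\delta-4n\tau$ by at most $C|\un z|$. So we may assume $\un z=0$ and $\delta\geq4n\tau$. The points can be split into two nonempty sets at spatial distance at least $R=\delta/n$, and $\tau\leq R/4$. By almost locality, operators from different sets commute up to $O(R^{-\infty})$, even after a relative time shift $|s|\leq R/4$.

Let $O$ and $O'$ be ordered subproducts from the two sets. Choose $f\in\mathcal S(\R)$ such that $\int f(s)\e^{\ii s\lambda}ds$ vanishes for $\lambda\leq0$ and equals $1$ on $[m,E']$, where $E'$ bounds the energy of $O'\Om$. The mass gap gives
\[
(\Om|OO'\Om)-(\Om|O\Om)(\Om|O'\Om)=\int f(s)(\Om|[O,O'(s,0)]\Om)ds=O(R^{-\infty}).
\]
So all moments factorize between the two sets up to $O(R^{-\infty})$. The truncated function is a polynomial in the moments which vanishes when they factorize exactly. \qed

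\subsection{The free field satisfies $(\Det)$}
Let $f(p)$ be the single-particle wave function of a real, compactly supported test function, with $f\neq0$ on $\{\omega_m\leq E\}$. Put
\[
B_\eps=\frac1{\ii\eps}\int\varrho_1(x)\varrho_2(\Lambda)\,U(x,\Lambda)\e^{\ii\eps(a^*(f)+a(f))}U(x,\Lambda)^*dx\,d\Lambda .
\]
Here $\varrho_2\in C_0^\infty$ is an approximate identity on the Lorentz group. The function $\int\varrho_1(x)\e^{\ii k\cdot x}dx$ belongs to $C_0^\infty(\{k^0<0\})$ and equals $1$ at $k=-(\omega_m(p),p)$ for $\omega_m(p)\leq E$. Then $B_\eps^*$ is a letter.

Expand the Weyl operator in normal ordered monomials $a^*(f)^ja(f)^l$. On vectors of energy at most $E$ only $j,l\leq E/m$ occur, and the smearing removes the terms with $l=0$. For bounded wave functions $f'$ one has
\begin{equation}\label{free}
\int\|a(\e^{-\ii\bx\cdot P}f')\Psi\|^2d\bx=(2\pi)^d(\Psi|\dG(|f'|^2)\Psi).
\end{equation}
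Hence the terms with $l\geq1$ and $j+l\geq2$ contribute $O(\eps)\|\Psi\|$ to $a_{B_\eps}\Psi$. The term $j=0$, $l=1$ is $(1+O(\eps^2))a(f')$, where $|f'|$ is bounded below on $\{\omega_m\leq E\}$. By \eqref{free}, a multiple of $B_\eps$ satisfies \eqref{det} for small $\eps$. \qed

\end{document}
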